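\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPdual}{\check{\mathbb{P}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Mbad}{\mathcal{M}_{\operatorname{bad}}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The exceptional locus via general linear slices]{The exceptional locus in the Bertini irreducibility theorem via general linear slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14A10; Secondary 14C20.}
\keywords{Bertini irreducibility theorem, exceptional locus, linear slice}

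\begin{abstract}
Let $X$ be a geometrically irreducible variety, and let $\phi \colon X \to \PP^n$ be a morphism whose nonempty fibers have a common dimension. By counting points over finite fields, Poonen and Slavov showed that the hyperplanes whose preimage fails to be geometrically irreducible form a set of dimension at most $\codim \phi(X)+1$. We give a short proof by elementary dimension theory, valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By the classical Bertini theorem, the hyperplanes that cut an irreducible variety of dimension $m \ge 2$ in a reducible set lie in a locus of codimension at least $1$. The codimension is in fact at least $m-1$. We show that the stronger statement follows in a few lines from the classical one, once the latter is applied to an intersection of $m-1$ hyperplanes.

\subsection{Bertini irreducibility theorems}

Let $k$ be any field, with algebraic closure $\kbar$. A variety is a separated $k$-scheme of finite type, and a subvariety is a locally closed subscheme. For a morphism $\phi \colon X \to \PP^n$, write $\Mbad$ for the set of points $H$ of the dual space $\PPdual^n$ for which $\phi^{-1}H$ fails to be geometrically irreducible. This set is constructible. Our goal is a new proof of the following result.

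\begin{theorem}[{\cite[Theorem~1.5]{PS}}]
\label{T:main}
Suppose that the variety $X$ is geometrically irreducible and that the nonempty fibers of $\phi \colon X \to \PP^n$ have a common dimension. Then
\[
  \dim \Mbad \le \codim \phi(X) + 1.
\]
\end{theorem}

\begin{remark}
The case of a closed embedding is due to Benoist \cite[Th\'eor\`eme~1.4]{Benoist}, who also showed that the bound is sharp. His proof degenerates $X$ to a union of hyperplanes and invokes the Ramanujam--Samuel theorem. It also treats generic reducedness and hypersurfaces of higher degree, which we do not consider.
\end{remark}

\begin{remark}
Poonen and Slavov reduce Theorem~\ref{T:main} to finite fields, compute the variance of the number of points on a random slice, and apply the Lang--Weil bound. Kmentt and Shute \cite{KS} carried this method over to slices of higher codimension. Raskin and Smith \cite{RS} obtained a cohomological generalization from Beilinson's theory of singular support.
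\end{remark}

Here is the idea of our proof. Let $m=\dim\phi(X) \ge 2$, and let $\Lambda \subset \PP^n$ be a general linear space of codimension $m-1$, so that $\phi^{-1}\Lambda$ is irreducible. Then \emph{every} hyperplane $H \supset \Lambda$ has irreducible preimage: otherwise, after $\Lambda$ is moved slightly inside $H$, two components of $\phi^{-1}H$ would make $\phi^{-1}\Lambda$ reducible. The hyperplanes through $\Lambda$ form a $\PP^{m-2}$ in $\PPdual^n$, and a closed set that misses a $\PP^{m-2}$ has dimension at most $n-m+1$.

\begin{example}
If $X \subset \PP^n$ is an irreducible threefold, then the axis of a general pencil of hyperplanes cuts $X$ in an irreducible curve, and this forces all members of the pencil to cut $X$ in irreducible surfaces.
\end{example}

\begin{remark}
The irreducibility of $\phi^{-1}\Lambda$ is classical; see \cite[Th\'eor\`emes~6.3 and~6.10]{Jouanolou}, and \cite{Kollar} for a recent short treatment of the hyperplane case. We prove it in Section~\ref{S:slices}, so that no Bertini theorem is assumed. The dimension count on a fiber square used there is a known device, and is the geometric counterpart of the variance computation in \cite{PS}. Bounding a closed locus by exhibiting a disjoint linear space is also standard; Benoist does this in \cite[Section~2]{Benoist} for the hypersurfaces containing a given variety. A reduction to general surface sections gives a codimension~$2$ bound for reducible curve sections in \cite[Corollary~24]{Kollar}. What we have not seen elsewhere is the deduction of Theorem~\ref{T:main} in Section~\ref{S:hyperplanes}.
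\end{remark}

For an arbitrary morphism, the bound holds once the hyperplanes coming from contracted divisors are accounted for.

\begin{theorem}[{\cite[Theorem~1.8]{PS}}]
\label{T:general}
Let $\phi \colon X \to \PP^n$ be any morphism from a geometrically irreducible variety. Let $W \subset X$ be the closed set on which the local fiber dimension of $\phi$ exceeds its generic value. Let $\calN \subset \PPdual^n$ be the locus of hyperplanes that contain, over $\kbar$, the image of some irreducible component of $W_\kbar$ of dimension $\dim X-1$. Then the symmetric difference of $\Mbad$ and $\calN$ is a constructible set of dimension at most $\codim\phi(X)+1$.
\end{theorem}

\subsection{Structure of the article}

Sections \ref{S:notation} and~\ref{S:reduction} fix notation and pass to an algebraically closed field. Section~\ref{S:slices} proves two classical lemmas. Theorem~\ref{T:main} is proved in Section~\ref{S:hyperplanes}, where Lemma~\ref{L:key} is the main point, and Theorem~\ref{T:general} is deduced in Section~\ref{S:general}.

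\section{Notation}
\label{S:notation}

Irreducible spaces are nonempty. For a constructible set $Y \subset \PP^n$, put $\codim Y = n-\dim Y$.

Let $E$ be the vector space of linear forms on $\PP^n$, viewed as an affine space of dimension $n+1$. Its lines are the points of $\PPdual^n$. Given $\phi \colon X \to \PP^n$, a subvariety $Z \subset X$, and a tuple $\ell=(\ell_1,\ldots,\ell_e) \in E^e$, define the slice
\[
  Z_\ell = Z \cap \phi^{-1}\{\ell_1=\cdots=\ell_e=0\}.
\]
A property holds for \emph{general} $\ell$ if it holds on a dense open subset of $E^e$.

Besides Chevalley's theorem and the theorem on the dimension of fibers \cite[Exercises II.3.19 and II.3.22]{Hartshorne}, we use three standard facts.
\begin{enumerate}[\upshape (a)]
\item \label{F:Krull}
If a closed subset of an irreducible variety of dimension $d$ is locally defined by $e$ equations, then each of its components has dimension at least $d-e$ (Krull's theorem).
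\item \label{F:meet}
Two nonempty closed subsets of $\PP^n$ meet if their dimensions add up to at least $n$ \cite[Theorem~I.7.2]{Hartshorne}.
\item \label{F:constructible}
For a morphism of varieties, the points of the target with geometrically irreducible fiber form a constructible set \cite[9.7.7(i)]{EGA}. (This is also why $\Mbad$ is constructible.)
\end{enumerate}

\section{Reduction to algebraically closed fields}
\label{S:reduction}

Extending $k$ to $\kbar$ preserves the hypotheses of both theorems, replaces $\Mbad$ by its inverse image in $\PPdual^n_\kbar$, and does not change dimensions. So assume that $k=\kbar$. Constructible sets are now determined by their $k$-points, and irreducible $k$-varieties are geometrically irreducible. Except when we speak of a generic fiber, points will be $k$-points.

Put $r=\dim X$ and $m=\dim\phi(X)$. Both theorems are trivial if $m \le 1$, since then $n-m+1 \ge \dim\PPdual^n$. So assume that $m \ge 2$, and put
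\[
  c=m-1.
\]
In Sections \ref{S:slices} and~\ref{S:hyperplanes}, $\phi$ is as in Theorem~\ref{T:main}. Its nonempty fibers then have dimension $r-m$, and we must show that $\dim\Mbad \le n-c$.

\section{General linear slices}
\label{S:slices}

\begin{lemma}
\label{L:nonempty}
If $Z \subset X$ is a subvariety with $\dim\phi(Z) \ge e \ge 0$, then $Z_\ell$ is nonempty for general $\ell \in E^e$.
\end{lemma}

\begin{proof}
The constructible set $\phi(Z)$ contains an irreducible subvariety $Y$ of dimension $e$. By~\eqref{F:meet}, every $\ell \in E^e$ has a common zero on the closure $\overline{Y} \subset \PP^n$. The pairs $(y,\ell)$ with $y \in \overline{Y}-Y$ and $\ell(y)=0$ form a variety of dimension at most $(e-1)+en<\dim E^e$. Hence a general $\ell$ has no common zero on $\overline{Y}-Y$, and so has one on $Y$.
\end{proof}

\begin{lemma}[Bertini]
\label{L:Bertini}
For general $\ell \in E^c$, the slice $X_\ell$ is irreducible.
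\end{lemma}

\begin{proof}
Let $N=\dim E^c$, and consider
\[
  I=\{(x,\ell) \in X \times E^c : x \in X_\ell\},
  \qquad
  P=I\times_{E^c} I \subset X \times X \times E^c.
\]
By~\eqref{F:Krull}, each component of $P$ has dimension at least $2r+N-2c$. The closed set $\Delta=\{(x,x') : \phi(x)=\phi(x')\}$ has dimension at most $r+(r-m)$. The fibers of $P \to X \times X$ over $\Delta$ have dimension $N-c$, so the part of $P$ over $\Delta$ has dimension at most
\[
  (2r-m)+(N-c)=2r+N-2c-1.
\]
It therefore contains no component of $P$. Distinct points of $\PP^n$ impose independent conditions on linear forms, so the rest of $P$ is a vector bundle over the irreducible variety $(X \times X)-\Delta$. Thus $P$ is irreducible.

Let $K=k(E^c)$, and let $F$ be the generic fiber of $I \to E^c$. By Lemma~\ref{L:nonempty}, $P \to E^c$ is dominant, so its generic fiber $F \times_K F$ is irreducible. Let $F_1,\ldots,F_s$ be the components of $F_\Kbar$. The components of $(F \times_K F)_\Kbar$ are the $F_i \times F_j$, and $\Aut(\Kbar/K)$ permutes them transitively. But it can send $F_1 \times F_1$ only to components of the form $F_i \times F_i$, so $s=1$. Hence $F$ is geometrically irreducible, and \eqref{F:constructible} finishes the proof.
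\end{proof}

\section{Hyperplanes containing a general slice}
\label{S:hyperplanes}

Let $U \subset E^c$ be the interior of the set of $\ell$ for which $X_\ell$ is irreducible. By Lemma~\ref{L:Bertini}, $U$ is nonempty. Since $X_\ell$ depends only on the span of $\ell_1,\ldots,\ell_c$, the set $U$ is stable under $\GL_c(k)$. Let $\Omega \subset E$ be the image of $U$ under the first projection.

\begin{lemma}
\label{L:key}
For every $h \in \Omega$, the slice $X_h$ is irreducible.
\end{lemma}

\begin{proof}
The set of $\ell \in E^{c-1}$ with $(h,\ell) \in U$ is open and nonempty. So $X_{(h,\ell)}$ is irreducible for general $\ell \in E^{c-1}$. In particular, $X_h$ is nonempty.

Let $A$ and $B$ be nonempty open subsets of $X_h$. By~\eqref{F:Krull}, each has dimension at least $r-1$, so its image under $\phi$ has dimension at least $(r-1)-(r-m)=c$. By Lemma~\ref{L:nonempty}, for general $\ell \in E^{c-1}$ both $A_\ell$ and $B_\ell$ are nonempty. They are open in the irreducible variety $X_{(h,\ell)}$, so they meet. Hence $A$ meets $B$.
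\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set $\Omega$ is open, because projections are open maps, and it is stable under scaling by $k^\times$. Its complement therefore defines a closed set $\Sigma \subset \PPdual^n$. By Lemma~\ref{L:key}, $\Mbad \subset \Sigma$.

Since $c \le n$, the dense open set $U$ contains a linearly independent tuple $\ell$. Each nonzero form in the span of $\ell$ is the first entry of a $\GL_c(k)$-translate of $\ell$, and so lies in $\Omega$. Thus $\Sigma$ is disjoint from a linear subspace of $\PPdual^n$ of dimension $c-1$. By~\eqref{F:meet},
\[
  \dim\Mbad \le \dim\Sigma \le n-c=\codim\phi(X)+1. \qedhere
\]
\end{proof}

\section{Proof of the version for arbitrary morphisms}
\label{S:general}

For completeness we include the deduction of Theorem~\ref{T:general}, which follows \cite[Section~7]{PS}.

\begin{proof}[Proof of Theorem~\ref{T:general}]
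The set $\calN$ is a finite union of linear spaces, so the symmetric difference is constructible. The open set $X'=X-W$ is dense in $X$, so $\dim\phi(X')=m$, and the nonempty fibers of $\phi|_{X'}$ have dimension $r-m$. The hyperplanes containing $\phi(X)$ form a linear space of dimension less than $n-m$. Together with Theorem~\ref{T:main} for $\phi|_{X'}$, this shows that for $H$ outside a set of dimension at most $n-m+1$, we have $\phi^{-1}H \ne X$ and $X' \cap \phi^{-1}H$ is irreducible.

For such $H$, all components of $\phi^{-1}H$ have dimension $r-1$, and exactly one of them is not contained in $W$. Since $\dim W \le r-1$, the others are precisely the $(r-1)$-dimensional components of $W$ that $\phi$ maps into $H$. So $H \in \Mbad$ if and only if $H \in \calN$.
\end{proof}

\end{document}
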